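\documentclass[reqno,11pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}

\newcommand{\R}{\mathbf{R}}
\newcommand{\Ss}{\mathbf{S}}
\newcommand{\B}{\mathbf{B}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\Ric}{\operatorname{Ric}}
\newcommand{\gs}{\mathring{g}}

\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}

\title[A short proof of compactness]{A short proof of compactness for complete, constant $Q$-curvature metrics on a punctured sphere}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Andrade, do \'O and Ratzkin proved that complete, conformally flat metrics of constant positive $Q$-curvature and nonnegative scalar curvature on a sphere with $k$ punctures form a sequentially compact set, provided the punctures stay apart and the necksizes stay away from zero. We give a short, direct proof of their theorem. A single estimate for the gradient of the logarithm of the conformal factor yields uniform upper and lower bounds along each end, so that no blow-up analysis is needed and the completeness of the limit is automatic.
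\end{abstract}

\maketitle

\section{Introduction}

The singular Yamabe problem asks for complete conformal metrics of constant scalar curvature on the complement of a closed set. On a sphere with finitely many punctures, Pollack \cite{Pol} showed that a sequence of solutions can degenerate only if two punctures collide or the neck of some end pinches off. This note concerns the fourth order version of his theorem.

In dimension $n\geq 5$, the $Q$-curvature of a metric $g$ is
\[
Q_g=-\frac{\Delta_gR_g}{2(n-1)}-\frac{2|\Ric_g|^2}{(n-2)^2}+\frac{n^3-4n^2+16n-16}{8(n-1)^2(n-2)^2}R_g^2,
\]
where $R_g$ denotes the scalar curvature. The round metric $\gs$ on $\Ss^n$ has $Q$-curvature $n(n^2-4)/8$. Let $\mathcal M_k$ be the set of complete metrics $g=u^{\frac4{n-4}}\gs$ on $\Ss^n\setminus\Lambda$, where $\Lambda=\{p_1,\dots,p_k\}$ is any set of $k$ distinct points, such that
\[
Q_g=\frac{n(n^2-4)}{8},\qquad R_g\geq0 .
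\]
Near each $p_j$ such a metric is asymptotic to a rotationally symmetric Delaunay metric, whose parameter $\epsilon_j(g)>0$ is called the asymptotic necksize (see Section \ref{asymp_sec}). We prove the following theorem of Andrade, do \'O and Ratzkin \cite{ADR}.

\begin{thm}\label{main}
Let $k\geq3$ and $\delta_1,\delta_2>0$. The set
\[
\Omega_{\delta_1,\delta_2}=\{g\in\mathcal M_k:\ \dist_{\gs}(p_j,p_l)\geq\delta_1\text{ for }j\neq l,\ \ \epsilon_j(g)\geq\delta_2\text{ for all }j\}
\]
is sequentially compact in the Gromov--Hausdorff topology. More precisely, every sequence in $\Omega_{\delta_1,\delta_2}$ has a subsequence converging to some $\bar g\in\Omega_{\delta_1,\delta_2}$ in the following senses: the punctures converge to those of $\bar g$, the conformal factors converge smoothly on compact subsets of the domain of $\bar g$, and the metric spaces converge in the pointed Gromov--Hausdorff sense for each base point in that domain.
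\end{thm}

The proof in \cite{ADR} is modeled on Pollack's and has three stages. An upper bound comes from a blow-up argument, using Lin's classification of entire solutions \cite{Lin} and a convexity theorem of Chang, Han and Yang \cite{CHY}. A vanishing limit is excluded by a second rescaling, using a Harnack inequality and an expansion of the Green's function. Completeness of the limit comes from the removable singularity theorem of Jin and Xiong \cite{JX}. The sixth order analog \cite{ADRW} follows the same plan. For $\sigma_k$-curvature, see Wei \cite{Wei}.

We replace the three stages with one estimate. If $U$ is the conformal factor in a stereographic chart and $d$ is the distance to the punctures, then
\[
|\nabla\log U|\leq\frac{n-4}{d}.
\]
Thus $U$ is comparable to a constant on balls of radius $d/2$, and the integral form of the equation gives the upper bound in one line. The derivatives of $U$ are then bounded by $U$ itself. Consequently the Pohozaev invariant of an end is at most a constant times the square of the cylindrical conformal factor, at every point of the end, and this is the lower bound. Apart from interior elliptic estimates, we quote only the two theorems that define the necksize. Neither supplies any uniformity in $g$.

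Several ingredients have precedents. Lemma \ref{spheres} is the convexity of round balls, which goes back to Schoen for scalar curvature and appears for $Q$-curvature in \cite{QR,CHY}. We prove it by the method of moving spheres in integral form \cite{CLO,Li}, which is applied to isolated singularities in \cite{JX}. Deducing a logarithmic gradient bound from moving spheres is a device of Y.~Y.~Li and his collaborators; see \cite{LN}. The principle that a nonzero Pohozaev invariant keeps a solution from becoming small is familiar from \cite{Pol,KMPS,JX}. Finally, Lemma \ref{monotone} is usually deduced from van den Berg's energy ordering theorem \cite{vdB}. We give a brief direct proof, whose comparison step adapts an argument from \cite{vdB} and the appendix of \cite{FK}.

\section{Preliminaries}

Throughout we write
\[
a=\frac{n-4}2,\qquad b=\frac n2,\qquad f(s)=\frac{n(n-4)(n^2-4)}{16}\,s^{\frac{n+4}{n-4}},\qquad F(s)=\int_0^sf ,
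\]
and we assume $k\geq 2$. The letter $C$ denotes positive constants depending only on $n$.

Let $g\in\mathcal M_k$, and project stereographically from any point of $\Ss^n$, which may be a puncture. The punctures other than the pole form a nonempty finite set $\Sigma\subset\R^n$, and we put $d(x)=\dist(x,\Sigma)$. In this chart $g=U^{\frac4{n-4}}|dx|^2$ with $U=(2/(1+|x|^2))^au$, and the condition on $Q_g$ reads
\begin{equation}\label{pde}
\Delta^2U=f(U)\quad\text{in }\R^n\setminus\Sigma .
\end{equation}

The chart \emph{centered at} $p$ is the projection from $-p$. In it $|x|=\tan(r/2)$, where $r$ is the round distance to $p$. The associated cylindrical variables are
\begin{equation}\label{cyl}
t=-\log|x|,\qquad\theta=\frac{x}{|x|},\qquad v(t,\theta)=|x|^aU(x)=(\sin r)^au .
\end{equation}
Then $g=v^{\frac4{n-4}}(dt^2+d\theta^2)$, and \eqref{pde} becomes
\begin{equation}\label{cylpde}
v_{tttt}+(2\Delta_\theta-a^2-b^2)v_{tt}+(\Delta_\theta-ab)^2v=f(v).
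\end{equation}

\subsection{Delaunay metrics}

For functions of $t$ alone, \eqref{cylpde} is the ODE
\begin{equation}\label{ode}
(\partial_t^2-a^2)(\partial_t^2-b^2)v=f(v).
\end{equation}
Its positive constant solution is $\epsilon_n=\big(\frac{n(n-4)}{n^2-4}\big)^{\frac{n-4}8}$.

\begin{thm}[Frank and K\"onig {\cite[Theorem 1]{FK}}]\label{delaunay}
For each $\epsilon\in(0,\epsilon_n]$, equation \eqref{ode} has a unique bounded solution $v_\epsilon$ on $\R$ with $v_\epsilon(0)=\min v_\epsilon=\epsilon$. It is even and periodic, and it is constant when $\epsilon=\epsilon_n$.
\end{thm}

The Delaunay metrics are $v_\epsilon^{\frac4{n-4}}(dt^2+d\theta^2)$. It is convenient to set $v_0\equiv0$.

\subsection{Asymptotics}\label{asymp_sec}

The next theorem defines the necksize, and so it is presupposed by the statement of Theorem \ref{main}. It follows from \cite[Theorem 1.1]{JX} and \cite[Theorem 1]{R}, which apply because $R_g\geq0$ makes $U$ superharmonic and completeness makes the singularities nonremovable.

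\begin{thm}[Jin and Xiong; Ratzkin]\label{asymp}
Let $g\in\mathcal M_k$, and define $v$ by \eqref{cyl} in the chart centered at a puncture $p_j$. There are $\epsilon\in(0,\epsilon_n]$ and $T\in\R$ such that $v(t,\theta)-v_\epsilon(t+T)\to0$ as $t\to\infty$, uniformly in $\theta$.
\end{thm}

One sets $\epsilon_j(g)=\epsilon$. By \eqref{cyl}, $u$ is comparable to $r^{-a}$ near each puncture. Hence, in any stereographic chart, $U(x)\to\infty$ as $d(x)\to 0$, and
\begin{equation}\label{growth}
U=O(d^{-a})\ \text{ near }\Sigma,\qquad U=O(|x|^{-a})\ \text{ near }\infty ,
\end{equation}
with constants that may depend on $g$.

\section{Pohozaev invariants}

For a solution $v$ of \eqref{cylpde} put
\[
\mathcal H(v)=-v_tv_{ttt}+\frac12v_{tt}^2+\frac{a^2+b^2}2v_t^2+|\nabla_\theta v_t|^2-\frac12(\Delta_\theta v-ab\,v)^2+F(v).
\]
Differentiating and integrating by parts in $\theta$ gives
\[
\frac d{dt}\int_{\Ss^{n-1}}\mathcal H(v)\,d\theta
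=-\int_{\Ss^{n-1}}v_t\big[v_{tttt}+(2\Delta_\theta-a^2-b^2)v_{tt}+(\Delta_\theta-ab)^2v-f(v)\big]d\theta=0 .
\]
So in the chart centered at $p_j$ the number
\[
\mathcal P(g,p_j)=\frac1{|\Ss^{n-1}|}\int_{\{t\}\times\Ss^{n-1}}\mathcal H(v)\,d\theta
\]
is independent of $t$, as long as the ball $|x|\leq e^{-t}$ contains no other puncture. Up to normalization, this is the Pohozaev invariant of \cite{R,ADR}. For $\epsilon\in[0,\epsilon_n]$, the value of $\mathcal H(v_\epsilon)$ at $t=0$ is
\[
E(\epsilon)=\tfrac12h(\epsilon)^2+G(\epsilon),\qquad h(\epsilon)=\ddot v_\epsilon(0)\geq0,\qquad G(s)=F(s)-\tfrac12a^2b^2s^2 .
\]

\begin{lemma}\label{poho}
If $g\in\mathcal M_k$, then $\mathcal P(g,p_j)=E(\epsilon_j(g))$.
\end{lemma}

\begin{proof}
With $\epsilon$ and $T$ as in Theorem \ref{asymp}, choose $t_m\to\infty$ so that each $t_m+T$ is a period of $v_\epsilon$. Then $v(t_m+\cdot,\cdot)\to v_\epsilon$ uniformly on $[-1,1]\times\Ss^{n-1}$. All these functions solve \eqref{cylpde}, so by interior estimates the convergence is in $\mathcal C^3$ near $t=0$. Evaluate $\mathcal P(g,p_j)$ at $t_m$ and let $m\to\infty$.
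\end{proof}

\begin{lemma}\label{monotone}
The function $E$ is strictly decreasing on $[0,\epsilon_n]$, and $E(0)=0$.
\end{lemma}

\begin{proof}
The periodic function $\phi=b^2v_\epsilon-\ddot v_\epsilon$ satisfies $a^2\phi-\ddot\phi=f(v_\epsilon)\geq f(\epsilon)$. Evaluating at a minimum of $\phi$ shows that $a^2\phi\geq f(\epsilon)$ everywhere. At $t=0$ this says
\begin{equation}\label{first}
a^2h(\epsilon)+G'(\epsilon)\leq0 .
\end{equation}

Next let $0\leq\epsilon<\epsilon'\leq\epsilon_n$. The even functions $z=v_{\epsilon'}-v_\epsilon$ and $y=\ddot z-a^2z$ satisfy $z(0)>0$ and
\[
\ddot z=a^2z+y,\qquad\ddot y=b^2y+f(v_{\epsilon'})-f(v_\epsilon).
\]
Suppose $y(0)>0$. On any interval $[0,\tau)$ where both functions are positive, they are convex and hence nondecreasing. They therefore stay positive for all $t\geq0$, and $\ddot z\geq y(0)>0$, which is impossible since $z$ is bounded. Thus $y(0)\leq0$, that is,
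\begin{equation}\label{second}
h(\epsilon')-h(\epsilon)\leq a^2(\epsilon'-\epsilon).
\end{equation}

Since $G'$ is strictly convex, the trapezoid rule strictly overestimates its integral. Using this together with $h\geq0$ and \eqref{second}, and then \eqref{first}, we obtain
\begin{align*}
E(\epsilon')-E(\epsilon)&=\frac12\big(h(\epsilon')+h(\epsilon)\big)\big(h(\epsilon')-h(\epsilon)\big)+\int_\epsilon^{\epsilon'}G'\\
&<\frac{\epsilon'-\epsilon}2\Big(a^2h(\epsilon')+a^2h(\epsilon)+G'(\epsilon')+G'(\epsilon)\Big)\leq0 .\qedhere
\end{align*}
\end{proof}

\section{Proof of the compactness theorem}

We first prove the gradient estimate, then derive the upper and lower bounds from it, and finally pass to the limit.

\subsection{{\it A priori} bounds}

Fix $g\in\mathcal M_k$ and a stereographic chart. Let $\Gamma(x)=\kappa|x|^{4-n}$, with $\kappa>0$, be the fundamental solution of $\Delta^2$.

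\begin{lemma}\label{integral}
For every $x\in\R^n\setminus\Sigma$,
\begin{equation}\label{ie}
U(x)=\int_{\R^n}\Gamma(x-y)f(U(y))\,dy .
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{growth} the integral converges, because $f(s)$ is a multiple of $s^{1+4/a}$ and $a+4<n$. For small $s>0$, let $\eta_s$ be a standard cutoff function that vanishes where $d\leq s$ or $|y|\geq2/s$, and equals $1$ where $d\geq2s$ and $|y|\leq1/s$. Multiply \eqref{pde} by $\eta_s(y)\Gamma(x-y)$ and integrate by parts. By \eqref{growth}, the terms containing derivatives of $\eta_s$ contribute $O(s^{n-4-a})=O(s^a)$ on the small annuli and $O(s^a)$ on the large one. Hence
\[
\int_{\R^n}\eta_s(y)\Gamma(x-y)f(U(y))\,dy=U(x)+O(s^a),
\]
and we let $s\to0$.
\end{proof}

\begin{lemma}\label{spheres}
If a closed ball of radius $R$ is disjoint from $\Sigma$, then the outward normal derivative of $U$ on its boundary satisfies $\partial_\nu U\geq-aU/R$.
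\end{lemma}

\begin{proof}
Translate so that the ball is $\overline{\B}_R=\{|x|\leq R\}$. For $0<\rho\leq R$ put
\[
x^\rho=\frac{\rho^2x}{|x|^2},\qquad U_\rho(x)=\Big(\frac\rho{|x|}\Big)^{n-4}U(x^\rho).
\]
The function $U_\rho$ is smooth on the set $\B_\rho'$ obtained from $\B_\rho$ by deleting $0$ and the points $q^\rho$, $q\in\Sigma$. Split the integral \eqref{ie}, for both $U(x)$ and $U(x^\rho)$, at $|y|=\rho$, and substitute $y\mapsto y^\rho$ in the outer part. For $x\in\B_\rho'$ this gives
\begin{equation}\label{difference}
U_\rho(x)-U(x)=\int_{\B_\rho}K_\rho(x,y)\big[f(U_\rho(y))-f(U(y))\big]dy,
\end{equation}
where
\[
K_\rho(x,y)=\kappa|x-y|^{4-n}-\kappa\Big(|x-y|^2+\frac{(\rho^2-|x|^2)(\rho^2-|y|^2)}{\rho^2}\Big)^{\frac{4-n}2}.
\]
In particular, $0<K_\rho(x,y)\leq\Gamma(x-y)$ for $x,y\in\B_\rho$.

Let $M=\max_{\overline{\B}_R}U$ and $D_\rho=\{x\in\B_\rho':U_\rho(x)<U(x)\}$. If $D_\rho$ is nonempty, then $m=\sup_{D_\rho}(U-U_\rho)$ lies in $(0,M]$, and \eqref{difference} gives
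\[
m\leq f'(M)\,m\,\sup_x\int_{D_\rho}\Gamma(x-y)\,dy\leq Cf'(M)\,m\,|D_\rho|^{4/n}.
\]
So there is $\sigma>0$, independent of $\rho$, such that
\begin{equation}\label{gap}
\text{either}\quad D_\rho=\emptyset\quad\text{or}\quad|D_\rho|\geq\sigma .
\end{equation}

Let $I$ be the set of $\rho\in(0,R]$ for which $D_\rho=\emptyset$. It contains all small $\rho$ by \eqref{gap}, and it is closed in $(0,R]$ by continuity. To see that it is open, let $\rho_0\in I$. Then $U_{\rho_0}\geq U$ on $\B_{\rho_0}'$. The inequality is strict near $q^{\rho_0}$ for any $q\in\Sigma$, since $U_{\rho_0}$ tends to infinity there while $U\leq M$. By \eqref{difference} it is then strict on all of $\B_{\rho_0}'$. Consequently the indicator function of $D_\rho$ tends to $0$ almost everywhere as $\rho\to\rho_0$. Thus $|D_\rho|\to0$, and \eqref{gap} shows that $\rho\in I$ for $\rho$ near $\rho_0$.

It follows that $R\in I$. The function $U_R-U$ is nonnegative on $\B_R'$ and vanishes on $\partial\B_R$, so on this sphere
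\[
0\geq\partial_\nu(U_R-U)=-\frac{2a}RU-2\,\partial_\nu U .\qedhere
\]
\end{proof}

\begin{prop}\label{upper}
Let $g\in\mathcal M_k$. In every stereographic chart,
\[
|\nabla\log U|\leq\frac{n-4}d,\qquad U\leq Cd^{-a},\qquad|\nabla^mU|\leq Cd^{-m}U\quad(m=1,2,3).
\]
\end{prop}

\begin{proof}
Fix $x\notin\Sigma$ and write $d=d(x)$. Given a unit vector $e$ and $R<d/2$, the closed ball of radius $R$ about $x-Re$ misses $\Sigma$ and has outward normal $e$ at $x$. Lemma \ref{spheres} gives $\partial_e\log U(x)\geq-a/R$. Since $e$ is arbitrary, letting $R\to d/2$ proves the first estimate.

Integrating that estimate along segments, we find
\begin{equation}\label{harnack}
e^{4-n}U(x)\leq U(y)\leq e^{n-4}U(x)\qquad\text{for }|y-x|\leq d/2 .
\end{equation}
Keeping only this ball in \eqref{ie} gives
\[
U(x)\geq C^{-1}d^4\,U(x)^{1+4/a},
\]
which is the second estimate.

Finally let $W(y)=U(x+dy)/U(x)$ for $|y|\leq1/2$. By \eqref{harnack} and the second estimate, both $W$ and $\Delta^2W=d^4U(x)^{4/a}f(W)$ are bounded by $C$. Interior $W^{4,q}$ estimates with $q>n$ give $|\nabla^mW(0)|\leq C$ for $m\leq3$.
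\end{proof}

\begin{prop}\label{twosided}
Let $g\in\Omega_{\delta_1,\delta_2}$, and let $t_0=\log(4/\delta_1)$. In the chart centered at any puncture $p_j$,
\[
C^{-1}|E(\delta_2)|^{1/2}\leq v(t,\theta)\leq C\qquad\text{for all }t\geq t_0,\ \theta\in\Ss^{n-1}.
\]
\end{prop}

\begin{proof}
The points of $\Sigma$ other than $0$ have norm at least $\delta_1/2$, so $d(x)=|x|$ when $t\geq t_0$. In cylindrical variables, Proposition \ref{upper} then says that $v\leq C$ and that the derivatives of $v$ of order at most three are bounded by $Cv$. Hence $|\mathcal H(v)|\leq Cv^2$. Also $|\nabla_\theta\log v|\leq C$, so the maximum of $v$ on $\{t\}\times\Ss^{n-1}$ is at most $C$ times its minimum there. By Lemmas \ref{poho} and \ref{monotone},
\[
|E(\delta_2)|\leq|E(\epsilon_j(g))|=|\mathcal P(g,p_j)|\leq C\,v(t,\theta)^2 .\qedhere
\]
\end{proof}

\subsection{Sequential compactness}

\begin{proof}[Proof of Theorem \ref{main}]
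Let $g_i=u_i^{\frac4{n-4}}\gs$ be a sequence in $\Omega_{\delta_1,\delta_2}$, with singular sets $\Lambda_i=\{p_1^i,\dots,p_k^i\}$. Necessarily $\delta_2\leq\epsilon_n$, and $E(\delta_2)<0$ by Lemma \ref{monotone}. Passing to a subsequence, we may assume $p_j^i\to\bar p_j$. The points of $\bar\Lambda=\{\bar p_1,\dots,\bar p_k\}$ are at mutual distance at least $\delta_1$.

Applying Proposition \ref{upper} at the origin of the chart centered at $x$ gives
\[
|\nabla\log u_i(x)|_{\gs}\leq\frac{n-4}{\dist_{\gs}(x,\Lambda_i)} .
\]
At a fixed point of $\Ss^n\setminus\bar\Lambda$ close to $\bar p_1$, the values of $\log u_i$ are bounded for large $i$, by Proposition \ref{twosided} and \eqref{cyl}. Since $\Ss^n\setminus\bar\Lambda$ is connected, $\log u_i$ is uniformly bounded on each of its compact subsets for large $i$. By \eqref{pde}, elliptic regularity and the Arzel\`a--Ascoli theorem, a subsequence of $u_i$ converges smoothly on compact subsets to a positive function $\bar u$. The metric $\bar g=\bar u^{\frac4{n-4}}\gs$ has $Q_{\bar g}=n(n^2-4)/8$ and $R_{\bar g}\geq0$.

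Fix $j$, and choose charts centered at $p_j^i$ that converge to a chart centered at $\bar p_j$. The corresponding functions $v_i$ converge to $\bar v$, smoothly on compact subsets of $(t_0,\infty)\times\Ss^{n-1}$. By Proposition \ref{twosided}, $\bar v\geq C^{-1}|E(\delta_2)|^{1/2}>0$. Thus on each end $\bar g$ dominates a fixed multiple of the cylindrical metric, so $\bar g$ is complete and belongs to $\mathcal M_k$. Computing the Pohozaev invariants on the sphere $t=t_0+1$ and using Lemmas \ref{poho} and \ref{monotone}, we get
\[
E(\epsilon_j(\bar g))=\mathcal P(\bar g,\bar p_j)=\lim_{i\to\infty}\mathcal P(g_i,p_j^i)=\lim_{i\to\infty}E(\epsilon_j(g_i))\leq E(\delta_2).
\]
Since $E$ is strictly decreasing, $\epsilon_j(\bar g)\geq\delta_2$. Therefore $\bar g\in\Omega_{\delta_1,\delta_2}$.

Finally, fix a base point $o\notin\bar\Lambda$, and let $X_L$ be the closed $\bar g$-ball of radius $L$ about $o$. It is compact, because $\bar g$ is complete, so $u_i/\bar u\to1$ uniformly on $X_{4L}$. A path that starts in $X_L$ and leaves $X_{4L}$ has $g_i$-length at least $3L-o(1)$, whereas any two points of $X_L$ are at $g_i$-distance at most $2L+o(1)$. Hence $\dist_{g_i}\to\dist_{\bar g}$ uniformly on $X_L\times X_L$. Likewise, for each $L'<L$, the $g_i$-ball of radius $L'$ about $o$ lies in $X_L$ when $i$ is large. As $L$ is arbitrary, this is pointed Gromov--Hausdorff convergence.
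\end{proof}

\begin{thebibliography}{99}

\bibitem{ADR} J. H. Andrade, J. M. do \'O and J. Ratzkin, \emph{Compactness within the space of complete, constant $Q$-curvature metrics on the sphere with isolated singularities}, Int. Math. Res. Not. IMRN (2022); arXiv:2101.11304.

\bibitem{ADRW} J. H. Andrade, J. M. do \'O, J. Ratzkin and J. Wei, \emph{Compactness of singular solutions to the sixth order GJMS equation}, arXiv:2302.05770.

\bibitem{vdB} J. B. van den Berg, \emph{The phase-plane picture for a class of fourth-order conservative differential equations}, J. Differential Equations \textbf{161} (2000), 110--153.

\bibitem{CHY} S.-Y. A. Chang, Z.-C. Han and P. Yang, \emph{Some remarks on the geometry of a class of locally conformally flat metrics}, in Geometric Analysis, Progr. Math. \textbf{333}, Birkh\"auser, 2020.

\bibitem{CLO} W. Chen, C. Li and B. Ou, \emph{Classification of solutions for an integral equation}, Comm. Pure Appl. Math. \textbf{59} (2006), 330--343.

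\bibitem{FK} R. L. Frank and T. K\"onig, \emph{Classification of positive singular solutions to a nonlinear biharmonic equation with critical exponent}, Anal. PDE \textbf{12} (2019), 1101--1113; arXiv:1711.00776.

\bibitem{JX} T. Jin and J. Xiong, \emph{Asymptotic symmetry and local behavior of solutions of higher order conformally invariant equations with isolated singularities}, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire \textbf{38} (2021); arXiv:1901.01678.

\bibitem{KMPS} N. Korevaar, R. Mazzeo, F. Pacard and R. Schoen, \emph{Refined asymptotics for constant scalar curvature metrics with isolated singularities}, Invent. Math. \textbf{135} (1999), 233--272.

\bibitem{Li} Y. Y. Li, \emph{Remark on some conformally invariant integral equations: the method of moving spheres}, J. Eur. Math. Soc. \textbf{6} (2004), 153--180.

\bibitem{LN} Y. Y. Li and L. Nguyen, \emph{Symmetry, quantitative Liouville theorems and analysis of large solutions of conformally invariant fully nonlinear elliptic equations}, arXiv:1604.06039.

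\bibitem{Lin} C.-S. Lin, \emph{A classification of solutions of a conformally invariant fourth order equation in $\R^n$}, Comment. Math. Helv. \textbf{73} (1998), 206--231.

\bibitem{Pol} D. Pollack, \emph{Compactness results for complete metrics of constant positive scalar curvature on subdomains of $S^n$}, Indiana Univ. Math. J. \textbf{42} (1993), 1441--1456.

\bibitem{QR} J. Qing and D. Raske, \emph{Compactness for conformal metrics with constant $Q$ curvature on locally conformally flat manifolds}, Calc. Var. Partial Differential Equations \textbf{26} (2006); arXiv:math/0508389.

\bibitem{R} J. Ratzkin, \emph{On constant $Q$-curvature metrics with isolated singularities}, arXiv:2001.07984.

\bibitem{Wei} W. Wei, \emph{Compactness theorem of complete $k$-curvature manifolds with isolated singularities}, arXiv:2008.08777.

\end{thebibliography}

\end{document}
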